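\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\tw}{\operatorname{tw}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Sharp constants for the expansion of Hanoi graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{Hanoi graph} $H_p^n$ records the positions and legal moves of the Tower of Hanoi puzzle with $n$ discs and $p\ge3$ pegs. Eppstein, Frishberg, and Maxwell proved that its \emph{expansion} is $\Theta(((p-2)/p)^n)$ for fixed $p$, with unspecified constants depending on $p$. In this paper we show that the expansion of $H_4^n$ is exactly $2^{2-n}$, and that the expansion of $H_p^n$ is $(1+o(1))\frac p2((p-2)/p)^{n-1}$ as $p\to\infty$, uniformly in $n$. We also give explicit bounds for all $p$ and $n$ that differ by a factor of at most eight.
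\end{abstract}

\section{Introduction}

\subsection{Background and motivation}
A position in the \emph{Tower of Hanoi} puzzle consists of $n$ discs of different sizes, stacked on $p$ pegs with smaller discs above larger ones. A move transfers the top disc of one peg to another peg without violating this order. The positions and moves are the vertices and edges of the \emph{Hanoi graph} $H_p^n$ (see~\cite{hinz} for its history).

The \emph{expansion} $h(G)$ of a graph measures how cheaply a set of vertices can be cut off from the rest. It bounds from below the size of balanced separators, and hence the \emph{treewidth}. For Hanoi graphs there is an obvious candidate for the best cut: divide the pegs into two nearly equal groups, and sort the positions by the group that holds the largest disc. It is natural to ask whether any cut does better.

For three pegs the answer is known. The graph $H_3^n$ is a Sierpi\'nski graph, and Harper~\cite{harper} solved the edge-isoperimetric problem for all Sierpi\'nski graphs. For $p\ge4$, Eppstein, Frishberg, and Maxwell first determined the treewidth up to a factor polynomial in $n$~\cite{efm22}. They then proved that $h(H_p^n)=\Theta(((p-2)/p)^n)$ and $\tw(H_p^n)=\Theta((p-2)^n)$ for fixed $p$~\cite{efm26}. To our knowledge this is the best previous result. It shows that the obvious cut is optimal up to some factor depending on $p$.

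\subsection{Flows and strengthened induction}
The proof in~\cite{efm26} adapts a decomposition method for Markov chains~\cite{ef23}. It splits $H_p^n$ into $p$ copies of $H_p^{n-1}$, which are joined along small sets called \emph{facets}, and builds a multicommodity flow recursively. The congestion caused by the different stages of the flow is added up, which loses the constant factor.

We keep this decomposition and its facets, but work directly with cuts. The difficulty is that a set can have very different densities in a copy and on the facets of that copy. We therefore prove an inequality that also charges for these differences. Proving an isoperimetric inequality by induction, with a potential chosen to satisfy an inequality in a few real variables, is a method of Bobkov~\cite{bobkov}; see~\cite{dir} for recent uses. Harper~\cite{harper} also strengthens his induction by recording boundary data, which in his setting lives on single corner vertices.

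\subsection{Our contribution}
We prove the following:

\begin{theorem}\label{thm:main}
For all $p\ge3$ and $n\ge1$,
\[
\frac p{12}\Big(\frac{p-2}p\Big)^{n-1}\le h(H_p^n)\le\Big\lceil\frac p2\Big\rceil\Big(\frac{p-2}p\Big)^{n-1}.
\]
For four pegs the upper bound is exact: $h(H_4^n)=2^{2-n}$. For many pegs it is asymptotically exact:
\[
h(H_p^n)=\big(1+O(p^{-1/20})\big)\,\frac p2\Big(\frac{p-2}p\Big)^{n-1},
\]
where the implied constant depends on neither $p$ nor $n$.
\end{theorem}

The lower bounds come from an inequality for cuts of every size.

\begin{theorem}\label{thm:cut}
Let $c_p$ be the largest number such that, for all $n\ge1$, every set $S$ of $sp^n$ vertices of $H_p^n$ satisfies
\[
|\partial S|\ge c_p\,p^2(p-2)^{n-1}s(1-s).
\]
Then \textup{(a)} $1/6\le c_p\le1$ for all $p\ge3$, \textup{(b)} $c_4=1$, and \textup{(c)} $c_p=1-O(p^{-1/20})$.
\end{theorem}

\begin{corollary}\label{cor:width}
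The bisection width of $H_4^n$ is $2^{n+1}$. For all $p\ge3$ and $n\ge1$ we have $\tw(H_p^n)+1\ge\frac2{27}(p-2)^{n-1}$.
\end{corollary}

We conjecture that the upper bound in Theorem~\ref{thm:main} is exact for every $p$. This holds for $p=3$ by~\cite{harper} and for $p=4$ by our result. We do not prove it for any $p\ge5$. We have not tried to optimize the constant $1/6$ or the exponent $1/20$.

\section{Preliminaries}

\subsection{Hanoi graphs}
Throughout, we write
\[
q=p-2,\qquad N=\binom p2,\qquad v(r)=r(1-r),\qquad x_+=\max(x,0).
\]
A vertex of $H_p^n$ assigns a peg in $[p]=\{1,\dots,p\}$ to each disc. A disc may move between pegs $i$ and $j$ exactly when no smaller disc is on either of them. We allow $n=0$, in which case there is one vertex. The symbols $\alpha,\alpha'$ range over the $N$ unordered pairs of pegs, and we write $ij$ for $\{i,j\}$.

\begin{definition}[\cite{efm26}]
The \emph{facet} $\mathcal F_\alpha$ of $H_p^n$ is the set of the $q^n$ vertices in which both pegs of $\alpha$ are empty.
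\end{definition}

For $n\ge1$, fixing the largest disc on peg $k$ gives a copy $H_k$ of $H_p^{n-1}$. The edges between $H_i$ and $H_j$ match each vertex of the facet $\mathcal F_{ij}$ of $H_i$ with the corresponding vertex of $H_j$. The facet $\mathcal F_\alpha$ of $H_p^n$ is the union of the facets $\mathcal F_\alpha$ of the $q$ copies $H_k$ with $k\notin\alpha$.

\subsection{Expansion and treewidth}
For a set $S$ of vertices of $G=(V,E)$, let $\partial S$ be the set of edges with exactly one end in $S$. The \emph{expansion} $h(G)$ is the minimum of $|\partial S|/|S|$ over $0<|S|\le|V|/2$. The \emph{bisection width} is the minimum of $|\partial S|$ over $|S|=\lfloor|V|/2\rfloor$.

The only fact we need about treewidth is the following~\cite{rs}. The vertices of $G$ can be partitioned into sets $Y$, $W_1$, $W_2$, with $|Y|\le\tw(G)+1$, with $|W_1|,|W_2|\le2|V|/3$, and with no edge between $W_1$ and $W_2$.

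\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:width}, assuming Theorem~\ref{thm:cut}]
A union of $m$ of the copies $H_k$ has $m(p-m)q^{n-1}$ boundary edges. This shows that $c_p\le1$, and $m=\lfloor p/2\rfloor$ gives the upper bounds on expansion and bisection width. For $s\le1/2$, Theorem~\ref{thm:cut} gives $|\partial S|/|S|\ge c_p\frac p2(q/p)^{n-1}$. For $p=4$ and $s=1/2$ it gives $|\partial S|\ge2^{n+1}$.

For the treewidth, choose $W_1\subseteq S\subseteq W_1\cup Y$ with $1/3\le s\le2/3$. Every edge of $\partial S$ meets $Y$. Every degree is at most $N$, since a position allows at most one move per pair of pegs. Hence $N|Y|\ge\frac16\cdot\frac29\,p^2q^{n-1}$.
\end{proof}

\subsection{Facet densities}
We associate the following quantities with a set $S$ of vertices of $H_p^n$:
\[
s=\frac{|S|}{p^n},\qquad b=\frac{|\partial S|}{q^n},\qquad
u_\alpha=\frac{|S\cap\mathcal F_\alpha|}{q^n},\qquad
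\phi=\frac1N\sum_\alpha u_\alpha .
\]
In this notation Theorem~\ref{thm:cut} asserts that $b\ge c_p(p^2/q)\,v(s)$. Taking the complement of $S$ preserves $b$ and replaces each density $x$ by $1-x$.

For $n\ge1$ we regard the \emph{section} $S_k=S\cap V(H_k)$ as a subset of $H_p^{n-1}$, and denote its quantities by $s_k,b_k,u^k_\alpha,\phi_k$. We write $\bar\phi=\frac1p\sum_k\phi_k$.

\begin{remark}\label{rmk:rec}
Let $T=\sum_{i<j}|u^i_{ij}-u^j_{ij}|$. The decomposition above gives
\[
s=\frac1p\sum_ks_k,\qquad u_\alpha=\frac1q\sum_{k\notin\alpha}u_\alpha^k,\qquad qb\ge T+\sum_kb_k .
\]
\end{remark}

We first show that a small boundary forces the facet densities to be close to one another. Write $\alpha\sim\alpha'$ if the two pairs share exactly one peg.

\begin{lemma}\label{lem:johnson}
Let $J(S)=\sum|u_\alpha-u_{\alpha'}|$, summed over unordered pairs with $\alpha\sim\alpha'$. Then $J(S)\le qb$.
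\end{lemma}
\begin{proof}
We use induction on $n$; for $n=0$ both sides vanish. For a triple $\tau=\{i,j,k\}$ of pegs, let $J_\tau$ be the sum of the three terms of $J$ with $\alpha,\alpha'\subset\tau$. Then $J=\sum_\tau J_\tau$. By Remark~\ref{rmk:rec},
\[
q|u_{ik}-u_{jk}|\le\sum_{l\notin\tau}|u^l_{ik}-u^l_{jk}|+|u^j_{ik}-u^j_{ij}|+|u^j_{ij}-u^i_{ij}|+|u^i_{ij}-u^i_{jk}|.
\]
Sum this over the three choices of $k\in\tau$. Each section $S_l$ with $l\in\tau$ contributes two different terms of $J_\tau(S_l)$, so
\[
qJ_\tau(S)\le\sum_{l=1}^pJ_\tau(S_l)+\sum_{ij\subset\tau}|u^i_{ij}-u^j_{ij}|.
\]
Each pair lies in $q$ triples. Therefore $qJ(S)\le\sum_lJ(S_l)+qT\le q(\sum_lb_l+T)\le q^2b$.
\end{proof}

\begin{lemma}\label{lem:linear}
Let $U_t=\{\alpha:u_\alpha>t\}$ and $R_i=\sum_{j\ne i}u_{ij}$.
\begin{enumerate}
\item $\int_0^1|U_t|\,(1-|U_t|/N)\,dt\le b$.
\item For any reals $\theta_\alpha$, we have $\sum_\alpha\theta_\alpha(u_\alpha-\phi)\le(\max\theta-\min\theta)\,b$. In particular, $\sum_\alpha|u_\alpha-\phi|\le2b$ and $\sum_\alpha(u_\alpha-\phi)^2\le b$.
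\item $\sum_{i<j}|R_i-R_j|\le qb$.
\item $|s-\phi|\le b/p$, and $|\phi-\bar\phi|\le2b/p^2$ when $n\ge1$.
\end{enumerate}
\end{lemma}
\begin{proof}
The relation $\sim$ defines the line graph of $K_p$, whose smallest positive Laplacian eigenvalue is $p$ (see~\cite{bh}). So at least $p|U_t|(1-|U_t|/N)$ of its edges leave $U_t$. Integrating over $t$ and applying Lemma~\ref{lem:johnson} gives (1). Part (2) follows from (1) and the identity
\[
\sum_\alpha\theta_\alpha(u_\alpha-\phi)=\frac1N\int_0^1\sum_{\alpha\in U_t,\ \alpha'\notin U_t}(\theta_\alpha-\theta_{\alpha'})\,dt .
\]
Part (3) follows from Lemma~\ref{lem:johnson}, since $R_i-R_j=\sum_{k\ne i,j}(u_{ik}-u_{jk})$.

For (4), let $R^k_i$ be the quantity $R_i$ for the section $S_k$. Its average over $i$ is $(p-1)\phi_k$, so (3) gives $|R^k_k-(p-1)\phi_k|\le qb_k/p$. By Remark~\ref{rmk:rec} we have $Nq\phi=\sum_k(N\phi_k-R^k_k)$. Since $N-(p-1)=Nq/p$, it follows that
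\[
Nq\,|\phi-\bar\phi|=\Big|\sum_k\big((p-1)\phi_k-R^k_k\big)\Big|\le\frac{q^2b}p .
\]
Hence $|\phi-\bar\phi|\le2b/p^2$. Finally, $s=\phi$ when $n=0$, and by induction
\[
|s-\phi|\le\frac1p\sum_k\frac{b_k}p+\frac{2b}{p^2}\le\frac bp.\qedhere
\]
\end{proof}

\section{A framework for induction}

Each of our inductive hypotheses bounds $b$ from below by a multiple of $v(r)$, for some reference density $r$, plus a penalty for each facet whose density differs from $r$. Within a copy $H_k$ the facets play two roles. Those with $k\in\alpha$ carry the edges to the other copies, and their penalties make up for any shortage of cut edges there. Those with $k\notin\alpha$ are parts of facets of the whole graph, and their penalties are passed upward by convexity.

\begin{definition}
An \emph{$(M,\lambda)$-penalty}, where $M,\lambda>0$, is a jointly convex function $\beta\colon[0,1]^2\to\mathbb R_{\ge0}$ such that, for all $r,r',t,t'\in[0,1]$,
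\[
M|t-t'|+\beta(r,t)+\beta(r',t')\ge\lambda(r-r')^2 .
\]
\end{definition}

\begin{lemma}\label{lem:step}
Let $n\ge1$ and let $\beta$ be an $(M,\lambda)$-penalty. Suppose that $A,\kappa\in\mathbb R$ and $r_1,\dots,r_p\in[0,1]$ satisfy
\[
Mb_k+A\ge\kappa p\,v(r_k)+\sum_\alpha\beta(r_k,u^k_\alpha)\qquad\text{for every }k.
\]
Put $\bar r=\frac1p\sum_kr_k$ and $\tilde r_\alpha=\frac1q\sum_{k\notin\alpha}r_k$. Then
\[
\frac qpMb+A\ge\kappa p\,v(\bar r)+(\lambda-\kappa)\sum_k(r_k-\bar r)^2+\frac qp\sum_\alpha\beta(\tilde r_\alpha,u_\alpha).
\]
\end{lemma}
\begin{proof}
By Remark~\ref{rmk:rec},
\[
qMb+pA\ge\kappa p\sum_kv(r_k)+\Big(MT+\sum_k\sum_{\alpha\ni k}\beta(r_k,u^k_\alpha)\Big)+\sum_\alpha\sum_{k\notin\alpha}\beta(r_k,u^k_\alpha).
\]
We have $\sum_kv(r_k)=p\,v(\bar r)-\sum_k(r_k-\bar r)^2$. The expression in parentheses is at least $\lambda\sum_{i<j}(r_i-r_j)^2=\lambda p\sum_k(r_k-\bar r)^2$. The last sum is at least $q\sum_\alpha\beta(\tilde r_\alpha,u_\alpha)$ by convexity. Now divide by $p$.
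\end{proof}

The conclusion uses only a fraction $q/p$ of $Mb$. To close an induction, we will spend the remaining fraction $2/p$ on restoring the factor $q/p$ in the last term and on replacing the numbers $\tilde r_\alpha$ by a common reference.

We use two penalties. The second is a variant of the $\chi^2$-divergence. For $\zeta\ge0$, and with $0/0=0$, let
\[
\beta_\zeta(r,t)=\frac{(t-r)_+^2}{t+\zeta}+\frac{(r-t)_+^2}{1-t+\zeta}.
\]
Note that $\beta_\zeta(1-r,1-t)=\beta_\zeta(r,t)$.

\begin{lemma}\label{lem:penalties}
The function $2(t-r)^2$ is an $(M,1)$-penalty for every $M\ge2$. The function $\beta_\zeta$ is an $(M,1/(1+2\zeta))$-penalty for every $M\ge1$.
\end{lemma}
\begin{proof}
For the first claim,
\[
2(t-r)^2+2(t'-r')^2\ge\big((t-t')-(r-r')\big)^2\ge(r-r')^2-2|t-t'|.
\]
For the second, we have
\begin{equation}\label{eq:dual}
\frac{(t-r)_+^2}{t+\zeta}=\max_{0\le\gamma\le1}\big(2\gamma(t-r)-\gamma^2(t+\zeta)\big),
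\end{equation}
and the symmetric formula for the other summand. Thus $\beta_\zeta$ is convex. Assume $r\le r'$, and take $\gamma=(r'-r)/(1+2\zeta)$. Then
\begin{align*}
\beta_\zeta(r,t)&\ge2\gamma(t-r)-\gamma^2(t+\zeta),\\
|t-t'|&\ge2\gamma(t'-t)-\gamma^2(t'-t),\\
\beta_\zeta(r',t')&\ge2\gamma(r'-t')-\gamma^2(1-t'+\zeta).
\end{align*}
The right sides add up to $2\gamma(r'-r)-\gamma^2(1+2\zeta)=(r'-r)^2/(1+2\zeta)$.
\end{proof}

\section{A uniform bound for all Hanoi graphs}

In this section we apply the framework with the quadratic penalty and the reference $\phi$. The result will also be needed in Section~\ref{sec:many}.

\begin{lemma}\label{lem:coarse}
For all $p\ge3$ and $n\ge0$, every $S$ satisfies $5b\ge p\,v(\phi)+2\sum_\alpha(u_\alpha-\phi)^2$.
\end{lemma}
\begin{proof}
The case $n=0$ is trivial. For $n\ge1$, induction and Lemma~\ref{lem:step}, with $M=5$, $\kappa=\lambda=1$, $A=0$, and $r_k=\phi_k$, give
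\begin{equation}\label{eq:coarse}
\frac{5q}pb\ge p\,v(\bar\phi)+\frac{2q}p\sum_\alpha(u_\alpha-\tilde r_\alpha)^2 .
\end{equation}
Put $\Delta_k=\phi_k-\bar\phi$, so that $\sum_k\Delta_k=0$ and $\tilde r_{ij}=\bar\phi-(\Delta_i+\Delta_j)/q$. Since $\sum_\alpha(u_\alpha-\phi)=0$, expanding the square gives
\[
\sum_\alpha(u_\alpha-\tilde r_\alpha)^2\ge\sum_\alpha(u_\alpha-\phi)^2+\frac2q\sum_i\Delta_iR_i .
\]
By Lemma~\ref{lem:linear}(3),
\[
\sum_i\Delta_iR_i=\frac1p\sum_{i<j}(\Delta_i-\Delta_j)(R_i-R_j)\ge-b.
\]
By parts (4) and (2) of the same lemma, $p\,v(\bar\phi)\ge p\,v(\phi)-2b/p$ and $\sum_\alpha(u_\alpha-\phi)^2\le b$. Substituting into~\eqref{eq:coarse},
\[
\frac{5q}pb\ge p\,v(\phi)+2\sum_\alpha(u_\alpha-\phi)^2-\frac{2b}p-\frac{4b}p-\frac{4b}p .
\]
Adding $10b/p$ to both sides completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cut}(a)]
Inequality~\eqref{eq:coarse} gives $p\,v(\bar\phi)\le5qb/p$. Lemma~\ref{lem:linear}(4), applied to the sections, gives $|s-\bar\phi|\le qb/p^2$. Hence $p\,v(s)\le6qb/p$.
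\end{proof}

\section{Exact expansion for four pegs}

In this section $p=4$, $q=2$, and $\beta=\beta_0$. We take $s$ itself as the reference, and prove:

\begin{lemma}\label{lem:four}
Every set of vertices of $H_4^n$, $n\ge0$, satisfies $b\ge4v(s)+\sum_\alpha\beta(s,u_\alpha)$.
\end{lemma}

Lemma~\ref{lem:step} uses half of $b$. For the other half we need a sharper linear estimate.

\begin{lemma}\label{lem:fourlinear}
Every set of vertices of $H_4^n$, $n\ge0$, satisfies $\sum_\alpha|u_\alpha-s|\le b$.
\end{lemma}
\begin{proof}
The case $n=0$ is trivial. For $n\ge1$, let $\tilde s_\alpha=\frac12\sum_{k\notin\alpha}s_k$. If $ij$ and $kl$ are disjoint, then
\[
|\tilde s_{ij}-s|=\tfrac14|s_i+s_j-s_k-s_l|\le\tfrac18\big(|s_i-s_k|+|s_i-s_l|+|s_j-s_k|+|s_j-s_l|\big).
\]
Summing over the six pairs,
\[
2\sum_\alpha|\tilde s_\alpha-s|\le\sum_{i<j}|s_i-s_j|\le T+\sum_k\sum_{\alpha\ni k}|u^k_\alpha-s_k|.
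\]
Also $2|u_\alpha-\tilde s_\alpha|\le\sum_{k\notin\alpha}|u^k_\alpha-s_k|$. By induction and Remark~\ref{rmk:rec},
\[
2\sum_\alpha|u_\alpha-s|\le T+\sum_k\sum_\alpha|u^k_\alpha-s_k|\le T+\sum_kb_k\le2b.\qedhere
\]
\end{proof}

Changing the reference can cause a loss on one facet. The next lemma shows that the facet of the complementary pair always makes up for it.

\begin{lemma}\label{lem:pair}
Let $0\le d\le s\le1/2$, and define
\[
F(r,t)=\beta(r,t)+|t-s|-2\beta(s,t),\qquad E=(1-2s)(2d-s)_+ .
\]
Then $F(s+d,t)\ge-E$ and $F(s-d,t)\ge E$ for all $t\in[0,1]$.
\end{lemma}
\begin{proof}
If $s=0$, then $E=0$ and $F(0,t)=0$. So assume $s>0$.

Suppose $t\le s$. Then $\beta(s,t)=(s-t)^2/(1-t)\le s(s-t)$, so
\[
F(r,t)\ge\beta(r,t)+(1-2s)(s-t)\ge0.
\]
This proves the first claim. By~\eqref{eq:dual} we have $\beta(r,t)\ge(t-2r)_+$. Hence $F(r,t)\ge(1-2s)(s-2r)_+$, which equals $E$ when $r=s-d$.

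Suppose $t\ge s$. Then $F(r,t)=\beta(r,t)+(t-s)(2s-t)/t$, and for $r\le t$ this becomes
\begin{equation}\label{eq:F}
F(r,t)=3s-2r+\frac{r^2-2s^2}t .
\end{equation}
For $r=s-d$ the expression~\eqref{eq:F} increases with $t$. So $F(r,t)\ge F(r,s)=d^2/s\ge(2d-s)_+\ge E$.

For $r=s+d$ we have $F(r,t)\ge0$ when $t\le2s$. On the interval $[2s,1]$ formula~\eqref{eq:F} applies and is monotone in $t$, so it remains to check $t=1$. There
\[
F(s+d,1)=(s-d)^2-(1-2s)(2d-s)\ge-E.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:four} and Theorem~\ref{thm:cut}(b)]
The case $n=0$ of the lemma is trivial. Let $n\ge1$, and assume by symmetry that $s\le1/2$. Induction and Lemma~\ref{lem:step}, with $M=\kappa=\lambda=1$, $A=0$, and $r_k=s_k$, give
\begin{equation}\label{eq:four}
\frac b2\ge4v(s)+\frac12\sum_\alpha\beta(\tilde s_\alpha,u_\alpha).
\end{equation}
Adding half of the inequality of Lemma~\ref{lem:fourlinear}, we obtain
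\[
b\ge4v(s)+\sum_\alpha\beta(s,u_\alpha)+\frac12\sum_\alpha F(\tilde s_\alpha,u_\alpha).
\]
The two values $\tilde s_\alpha$ for complementary pairs are nonnegative and have average $s$. They are therefore $s+d$ and $s-d$ for some $0\le d\le s$. By Lemma~\ref{lem:pair} the last sum is nonnegative, which completes the induction.

Finally, \eqref{eq:four} gives $b\ge8v(s)=(p^2/q)\,v(s)$, so $c_4=1$.
\end{proof}

\section{Asymptotically exact expansion for many pegs}\label{sec:many}

The direct analogue of Lemma~\ref{lem:four} is false for $p\ge5$. A vertex with all discs on one peg has degree $p-1$. It lies in $\binom{p-1}2$ facets, and for large $n$ each of them contributes a penalty of about $q^{-n}$. We make two changes: we take $\zeta>0$, and we let the reference be whichever value minimizes the potential.

For the rest of the paper, $p$ exceeds a sufficiently large absolute constant, and all implied constants are absolute. Set
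\[
\eps=p^{-1/20},\qquad\zeta=\eps^3,\qquad\kappa=1-\eps,\qquad\beta=\beta_\zeta,
\]
\[
\Phi(S)=\min_{0\le r\le1}\Big(\kappa p\,v(r)+\sum_\alpha\beta(r,u_\alpha)\Big).
\]
We will prove the following in Section~\ref{sec:error}:

\begin{lemma}\label{lem:potential}
There is an absolute constant $C$ such that $\Phi(S)\le(1+C\eps)b+6\eps^2$ for all $n\ge0$ and all $S$.
\end{lemma}

This controls $v(\phi)$. To pass to $v(s)$ we need more than Lemma~\ref{lem:linear}(4). The idea is that the largest discs are distributed in nearly the same way on a random facet as in the whole graph, while the smaller discs matter little when $b$ is small.

\begin{lemma}\label{lem:bulk}
Every $S$ satisfies $v(s)\le(1+O(\eps))\,v(\phi)+O(\eps b/p+p^{-2})$.
\end{lemma}
\begin{proof}
Let $L=\lceil\frac p2\ln(1/\eps)\rceil$, so that $(q/p)^L\le\eps$. Adding a new smallest disc, whose position does not affect membership in $S$, replaces each boundary edge by $q$ edges. This leaves $s$, $b$, and $\phi$ unchanged, so we may assume $n\ge L$.

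For a placement $w\in[p]^L$ of the $L$ largest discs, let $s_w,b_w,u^w_\alpha,\phi_w$ be the quantities of the corresponding subset of $H_p^{n-L}$. Then $\sum_wb_w\le q^Lb$. Let $Z(w)$ be the number of pegs not used by $w$, and let $\mathbb E$ denote the average over $w$. By Lemma~\ref{lem:linear}(2),
\[
\phi=\frac1{Nq^L}\sum_w\ \sum_{\alpha\text{ unused by }w}u^w_\alpha
\ \ge\ \mathbb E\Big[\frac{Z(Z-1)}{p(p-1)(q/p)^L}\,\phi_w\Big]-\frac{2b}N .
\]
Put $z=\mathbb EZ=p(1-1/p)^L=\Theta(p\sqrt\eps)$. The denominator inside the expectation is at most $z^2$. Changing one coordinate of $w$ changes $Z$ by at most one, so McDiarmid's inequality~\cite{mcd} gives
\[
\Pr[Z\le(1-\eps)z]\le\exp(-2\eps^2z^2/L)\le p^{-2}.
\]
Therefore $\phi\ge(1-O(\eps))\,\mathbb E\phi_w-p^{-2}-2b/N$. By Lemma~\ref{lem:linear}(4), $\mathbb E\phi_w\ge s-\mathbb Eb_w/p\ge s-\eps b/p$.

Applying the same argument to the complement of $S$, we find $\eta=O(\eps b/p+p^{-2})$ such that
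\[
\phi+\eta\ge(1-O(\eps))s\qquad\text{and}\qquad1-\phi+\eta\ge(1-O(\eps))(1-s).
\]
If $\eta>1$ the lemma is trivial. Otherwise the product of the left sides is at most $v(\phi)+2\eta$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cut}(c)]
We first bound $\Phi$ from below, assuming by symmetry that $\phi\le1/2$. Convexity gives $\sum_\alpha\beta(r,u_\alpha)\ge N\beta(r,\phi)$. For $r\ge\phi$ we have $v(r)\ge v(\phi)-(r-\phi)^2$ and $N\beta(r,\phi)\ge p(r-\phi)^2$. For $r\le\phi$ we have $v(r)\ge v(\phi)-(\phi-r)$ and
\[
N\beta(r,\phi)-p(\phi-r)\ge-\frac{p^2(\phi+\zeta)}{4N}\ge-2v(\phi)-\zeta .
\]
Hence $\Phi(S)\ge(\kappa p-2)v(\phi)-\zeta$. With Lemmas~\ref{lem:potential} and~\ref{lem:bulk}, this yields
\[
p\,v(s)\le(1+O(\eps))b+O(\eps^2).
\]
If $\eps/p\le s\le1-\eps/p$, then $p\,v(s)\ge\eps/2$, and the additive error can be absorbed. So for these sets $b\ge(1-C'\eps)\,p\,v(s)$, with $C'$ an absolute constant.

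To handle smaller sets, put $c=(1-C'\eps)(1-\eps)$. We show by induction on $n$ that $b\ge cps$ whenever $s\le\eps$. The case $n=0$ is trivial, and the case $s\ge\eps/p$ has just been proved. If $s<\eps/p$, then every section has $s_k\le ps<\eps$, and so $b\ge\frac1q\sum_kcps_k\ge cps$.

Sets with $s>1-\eps/p$ are handled by taking complements. Thus $b\ge cp\,v(s)$ for every $S$, and $c_p\ge cq/p=1-O(\eps)$.
\end{proof}

\section{The change of reference}\label{sec:error}

It remains to prove Lemma~\ref{lem:potential}. The main task is to bound the loss from replacing the references $\tilde r_\alpha$ of Lemma~\ref{lem:step} by a single one. Define
\[
g(r,t)=\begin{cases}(t-r)/(t+\zeta)&\text{if }t\ge r,\\(t-r)/(1-t+\zeta)&\text{if }t\le r,\end{cases}
\]
so that $\beta(r,t)=g(r,t)(t-r)$ and $\partial\beta/\partial r=-2g$.

\begin{lemma}\label{lem:g}
For all $r,r',t\in[0,1]$:
\begin{enumerate}
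\item $-r\le g(r,t)\le1-r$ and $|t-r|\le2|g(r,t)|$, and $g$ is $(1/\zeta)$-Lipschitz in $t$;
\item $\beta(r',t)\ge\beta(r,t)-2g(r,t)(r'-r)+\frac12(r'-r)^2$;
\item $\beta(r,t)-g(r,t)(r'-r)\le|t-r|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows from the formula; for example, when $t\ge r$ we have $\partial g/\partial t=(r+\zeta)/(t+\zeta)^2\le1/\zeta$. For (2), the function $\beta(\cdot,t)$ is continuously differentiable and piecewise quadratic, with second derivative at least $2/(1+\zeta)\ge1$. The left side of (3) equals $g(r,t)(t-r')$. This is at most $g(r,t)\,t\le t-r$ when $t\ge r$, and the other case is symmetric.
\end{proof}

Fix $S$, a value $r$ attaining the minimum in $\Phi(S)$, and any $r_1,\dots,r_p\in[0,1]$. Write
\[
g_\alpha=g(r,u_\alpha),\qquad\Gamma=\sum_\alpha g_\alpha,\qquad D_k=r_k-r,\qquad y=\frac1p\sum_kD_k .
\]
The two error terms will be
\[
B=\sum_\alpha\beta(r,u_\alpha)\qquad\text{and}\qquad X=-\sum_{i<j}g_{ij}(D_i+D_j).
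\]

\begin{lemma}\label{lem:error}
If $\eps^2\le b\le p/\eps$, then
\[
B+X\le(1+O(\eps))\,b+\frac{\eps p}4\sum_kD_k^2+\frac{p^3}{10}\,y^2 .
\]
\end{lemma}

Informally, only a few facets can have density far from $\phi$, and only a few pegs can have large $D_k$. So we can arrange that each relevant facet contributes to $X$ through just one of its two pegs. Lemma~\ref{lem:g}(3) then bounds its whole contribution to $B+X$ by $|u_\alpha-r|$, and these quantities sum to about $b$ at most.

\begin{proof}
The statement is invariant under complementation, so assume $r\le1/2$. The function minimized in $\Phi$ has derivative $\kappa p(1-2r)-2\Gamma$ at $r$. This derivative vanishes if $r>0$. If $r=0$, it is nonnegative and every $g_\alpha$ is nonnegative. In both cases $0\le\Gamma\le p/2$.

Let $g_*=g(r,\phi)$ and $e_\alpha=g_\alpha-g_*$. By Lemmas~\ref{lem:g}(1) and~\ref{lem:linear}(2),
\begin{equation}\label{eq:e}
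|e_\alpha|\le\min\Big(1,\frac{|u_\alpha-\phi|}\zeta\Big),\qquad\sum_\alpha|e_\alpha|\le\frac{2b}\zeta\le2p\eps^{-4}.
\end{equation}
Since $Ng_*=\Gamma-\sum_\alpha e_\alpha$ and $1/p=\eps^{20}$, it follows that
\begin{equation}\label{eq:gstar}
N|g_*|\le\frac p2+\frac{2b}\zeta,\qquad|g_*|=O(\eps^{16}),\qquad|\phi-r|=O(\eps^{16}).
\end{equation}
Call $\alpha$ \emph{far} if $|u_\alpha-\phi|\ge\eps^9$, and \emph{near} otherwise. There are at most $2b\eps^{-9}$ far pairs. Near pairs satisfy $|e_\alpha|\le\eps^6$ and $|g_\alpha|\le2\eps^6$.

\medskip\noindent\emph{Step 1: the near pairs contribute $O(\eps b)$ to $B$.}
We have
\[
\sum_{\text{near}}\beta(r,u_\alpha)=\sum_{\text{near}}g_\alpha(u_\alpha-\phi)-(\phi-r)\sum_{\text{far}}g_\alpha+(\phi-r)\Gamma .
\]
The first term is at most $4\eps^6b$, and the second is $O(\eps^7b)$. The third can be positive only if $\phi>r$. In that case $\phi-r=(\phi+\zeta)g_*$. Moreover $\phi\le2/3$ by~\eqref{eq:gstar}, so Lemma~\ref{lem:coarse} gives $\phi\le3v(\phi)\le15b/p$. Using~\eqref{eq:gstar} and $\eps^2\le b\le p/\eps$,
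\[
(\phi-r)\Gamma=O\Big(\Big(\frac bp+\zeta\Big)\Big(1+\frac b{\zeta p}\Big)\Big)=O\Big(\zeta+\frac{b^2}{\zeta p^2}\Big)=O(\eps b).
\]

\medskip\noindent\emph{Step 2: reducing $X$ to far pairs.}
Write $X=-2Ng_*y+X'$, where $X'=-\sum_iD_i\sum_{j\ne i}e_{ij}$. By~\eqref{eq:gstar} and the inequality of arithmetic and geometric means,
\[
|2Ng_*y|\le\frac{p^3}{10}y^2+\frac{5(p+4b/\zeta)^2}{2p^3}=\frac{p^3}{10}y^2+O(\eps b).
\]
Call a peg $i$ \emph{large} if $|D_i|\ge\eps^4$. We claim that there is a set $Q$ of far pairs, each containing exactly one large peg $i(\alpha)$, such that
\begin{equation}\label{eq:Q}
X'\le4\eps b+\frac{\eps p}4\sum_kD_k^2-\sum_{\alpha\in Q}g_\alpha D_{i(\alpha)} .
\end{equation}
If more than $\eps^6p$ pegs are large, take $Q=\emptyset$. Then~\eqref{eq:e} gives
\[
\frac{\eps p}4\sum_kD_k^2\ge\frac{\eps^{15}p^2}4=\frac{p\eps^{-5}}4\ge4p\eps^{-4}\ge X' .
\]
Otherwise let $Q$ consist of all far pairs with exactly one large peg. By~\eqref{eq:e}, the pegs that are not large contribute at most $\eps^4\cdot4b/\zeta=4\eps b$ to $X'$. For a large peg $i$ we have
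\[
\Big|\sum_{j\ne i}e_{ij}-\sum_{j:\,ij\in Q}g_{ij}\Big|\le3\eps^6p .
\]
Indeed, the near pairs account for at most $\eps^6p$, as do the pairs with $j$ large, and as does replacing $e_{ij}$ by $g_{ij}$ on the remaining pairs. Since $3\eps^6p|D_i|\le\frac{\eps p}4D_i^2$ for large $i$, this proves~\eqref{eq:Q}.

Now apply Lemma~\ref{lem:g}(3), with $r'=r_{i(\alpha)}$ for $\alpha\in Q$ and with $r'=r$ for the other far pairs. Together with Step 1, it gives
\[
B+X\le\sum_{\text{far}}|u_\alpha-r|+O(\eps b)+\frac{\eps p}4\sum_kD_k^2+\frac{p^3}{10}y^2 .
\]

\medskip\noindent\emph{Step 3: the sum over far pairs is at most $(1+O(\eps))b$.}
For $t\ge\phi+\eps^{10}$, Lemma~\ref{lem:linear}(2) gives $|U_t|\le2b\eps^{-10}=O(\eps N)$. Likewise $N-|U_t|=O(\eps N)$ for $t\le\phi-\eps^{10}$. On these two ranges, the integrand in Lemma~\ref{lem:linear}(1) is therefore at least $(1-O(\eps))|U_t|$ and $(1-O(\eps))(N-|U_t|)$ respectively. Hence
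\[
\sum_\alpha\big(|u_\alpha-\phi|-\eps^{10}\big)_+\le(1+O(\eps))\,b .
\]
For a far pair, \eqref{eq:gstar} gives $|u_\alpha-r|\le(1+O(\eps))(|u_\alpha-\phi|-\eps^{10})$. This completes the proof.
\end{proof}

We can now close the induction.

\begin{proof}[Proof of Lemma~\ref{lem:potential}]
Let $C\ge1$ be a constant for which Lemma~\ref{lem:error} holds with the factor $1+C\eps$. Put $M=1+C\eps$ and $A=6\eps^2$.

We first dispose of the extreme values of $b$. By Lemmas~\ref{lem:g}(1) and~\ref{lem:linear}(2),
\[
\sum_\alpha\beta(\phi,u_\alpha)=\sum_\alpha g(\phi,u_\alpha)(u_\alpha-\phi)\le b,
\]
so $\Phi(S)\le p\,v(\phi)+b$. If $b\le\eps^2$, this is at most $6b\le A$ by Lemma~\ref{lem:coarse}. That covers the base case $n=0$. If $b\ge p/\eps$, it is at most $p/4+b\le Mb$.

So assume that $n\ge1$ and $\eps^2\le b\le p/\eps$. Let $r$ attain the minimum in $\Phi(S)$, and let $r_k$ attain the minimum in $\Phi(S_k)$. By induction, Lemma~\ref{lem:step} applies with $\lambda=1/(1+2\zeta)\ge\kappa+\eps/2$. We estimate the three terms in its conclusion. Since $\bar r=r+y$,
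\begin{align*}
\kappa p\,v(\bar r)&=\kappa p\,v(r)+\kappa p(1-2r)y-\kappa py^2,\\
(\lambda-\kappa)\sum_k(r_k-\bar r)^2&\ge\frac\eps2\sum_kD_k^2-\frac{\eps p}2y^2 .
\end{align*}
The numbers $\tilde r_{ij}-r=(py-D_i-D_j)/q$ have average $y$, so their squares sum to at least $Ny^2$. Lemma~\ref{lem:g}(2) therefore gives
\[
\frac qp\sum_\alpha\beta(\tilde r_\alpha,u_\alpha)\ge B-\frac2p(B+X)-2\Gamma y+\frac{q(p-1)}4y^2 .
\]
Because $r$ is a minimizer and $r+y\in[0,1]$, we have $(\kappa p(1-2r)-2\Gamma)\,y\ge0$. Adding the three estimates and applying Lemma~\ref{lem:error}, we obtain
\[
\frac qpMb+A\ \ge\ \Phi(S)-\frac2p(B+X)+\frac\eps2\sum_kD_k^2+\frac{p^2}5y^2\ \ge\ \Phi(S)-\frac2pMb .
\]
Hence $Mb+A\ge\Phi(S)$, as required.
\end{proof}

This completes the proof of Theorem~\ref{thm:cut}, and with it the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:width}.

\end{document}
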